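\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathsf E}
\newcommand{\HA}{H_{\mathcal A}}
\newcommand{\ii}{\mathbf i}
\newcommand{\mm}{\mathbf m}
\newcommand{\nn}{\mathbf n}
\newcommand{\uu}{\mathbf u}
\newcommand{\Exp}{\mathrm{Exp}\,}

\begin{document}

\title{RADEMACHER CHAOS WITH AN ARBITRARY INDEX SET IN SYMMETRIC SPACES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the system $\{r_{i_1}\cdots r_{i_d}\}$ indexed by an arbitrary
infinite set $\A$. By counting the points of $\A$ in boxes we define a symmetric
space $\HA$. The system is equivalent in a symmetric space $X$ to the canonical
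basis of $\ell_2$ if and only if $X\supset\HA$, and it spans a complemented
subspace if and only if $\HA\subset X\subset\HA'$. For every set of exact
non-integer dimension $\alpha$, the space $\HA$ is a Lorentz--Zygmund space,
strictly smaller than the separable part of $\Exp L^{2/\alpha}$. Thus
exponential integrability, which is best possible for the full chaos, can always
be improved for such sets. We also find all sets $\A$ for which unconditionality
of the system implies its equivalence to the basis of $\ell_2$.
\end{abstract}

\section{Introduction}

Let
$$
r_k(t)=\operatorname{sign}\sin 2^k\pi t\qquad(k=1,2,\dots)
$$
be the Rademacher functions on $[0,1]$. Fix $d\ge1$ and an infinite set
$\A\subset\N^d$ of multi-indices $\ii=(i_1,\dots,i_d)$. We assume only that the
coordinates of each $\ii\in\A$ are distinct and that no two elements of $\A$
differ by a permutation. The orthonormal system $r_\ii=r_{i_1}\cdots r_{i_d}$
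$(\ii\in\A)$ is the {\it Rademacher chaos with index set $\A$}. By a
{\it polynomial} we mean a finite sum
\begin{equation}\label{poly}
f=\sum_{\ii\in\A}a_\ii r_\ii,\qquad a_\ii\in\mathbb R.
\end{equation}
Multiple systems are included: for instance, $\{r_i(s)r_j(t)\}$ is distributed as
$\{r_{2i-1}r_{2j}\}$. The density of $\A$ is usually measured by Blei's function
$$
\Psi(n)=\max\{|\A\cap(S_1\times\dots\times S_d)|:\ |S_1|=\dots=|S_d|=n\},
$$
and $\A$ has {\it exact dimension} $\alpha$ if $\Psi(n)\asymp n^\alpha$.

Denote by $G_\beta$ the closure of $L_\infty$ in the Orlicz space $\Exp L^\beta$.
The Rademacher system is equivalent in a symmetric space $X$ to the canonical
basis of $\ell_2$ exactly when $X\supset G_2$ \cite{RS}, and its span is
complemented exactly when $G_2\subset X\subset G_2'$ (\cite{RS2},
\cite[2.b.4]{LT}). Astashkin \cite{A1} obtained both criteria for the full chaos
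of order two, with $G_1$ in place of $G_2$; the second one was proved for spaces
with an order semi-continuous norm. He then showed that unconditionality of this
chaos already forces $X\supset G_1$ \cite{A2}. Astashkin and Lykov \cite{AL1}
carried the results on equivalence and unconditionality over to index sets of the
maximal dimension $d$, with the space $G_{2/d}$.

Less is known for thinner sets. By Blei's theorem \cite[Corollary XIII.29]{B},
$\Psi(n)=O(n^\alpha)$ implies $\|f\|_p\le Cp^{\alpha/2}\|a\|_2$, so the condition
$X\supset G_{2/\alpha}$ is sufficient for equivalence (see \cite{BG} for
refinements of the scale of powers). For sets of exact dimension $\alpha>1$ it is
also necessary when $X$ is an Orlicz space \cite[Theorem 3]{AL2}. Moreover,
unconditionality implies equivalence in every symmetric space if
$cn^\alpha\le\Psi(n)\le Cn^\beta$ with $\alpha+1/\beta>2$ \cite[Theorem 2]{AL2}.

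Our aim is to settle the questions of equivalence and complementability for all
$d$, all $\A$ and all symmetric spaces (Theorems \ref{T1} and \ref{T3}). The
answer is not the one that the results above suggest: for no set of exact
non-integer dimension $\alpha$ is the condition $X\supset G_{2/\alpha}$ necessary
(Theorem \ref{T2}). In the last section we determine exactly when
unconditionality implies equivalence (Theorem \ref{T4}). This is so, in
particular, whenever $\sum_n1/\Psi(n)<\infty$.

We start from a moment estimate of Meller \cite{M}, which treats one polynomial
and one exponent $p$ at a time. The main new step (Lemma \ref{boxes}) is a
majorant made of boxes that serves for all $p$ simultaneously. Lemmas
\ref{summax} and \ref{lower} show that every such majorant is attained up to a
constant.

\medskip
We now fix the terminology (see \cite{KPS,LT}). Let $x^*$ be the decreasing
rearrangement of $|x|$, and put
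$$
x^{**}(t)=\frac1t\int_0^tx^*(u)\,du,\qquad \tilde x(p)=x^{**}(e^{1-p})\quad(p\ge1).
$$
A {\it symmetric space} (s.s.) is a nonzero Banach space $X$ of measurable
functions on $[0,1]$ such that $y\in X$ and $x^*\le y^*$ imply $x\in X$ and
$\|x\|_X\le\|y\|_X$. Always $L_\infty\subset X\subset L_1$, and every inclusion
between s.s.\ is continuous. The associated space $X'$ is taken with respect to
$\langle x,y\rangle=\int_0^1xy$. The norms of $X$ and $X''$ are equivalent on
$L_\infty$. The norm of $\Exp L^\beta$ is equivalent to
$\sup_p p^{-1/\beta}\tilde x(p)$. Constants $C,c>0$ depend only on $d$ and, when
an s.s.\ $X$ is given, on $X$ and the constants in the hypotheses.

For $I\subset[d]=\{1,\dots,d\}$ write $\ii_I=(i_l)_{l\in I}$. A {\it box} is given
by a partition $\J=\{I_1,\dots,I_j\}$ of $[d]$ and finite nonempty {\it sides}
$B^l\subset\N^{I_l}$:
$$
B=\{\ii\in\N^d:\ \ii_{I_l}\in B^l\ \text{ for }l=1,\dots,j\}.
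$$
With it we associate the bounded increasing function
$$
\psi_B(p)=|\A\cap B|\prod_{l=1}^j\min\Bigl(1,\frac p{|B^l|}\Bigr)\qquad(p\ge1).
$$
Clearly $\psi_B(p)\le p^d$ and $\psi_B(\lambda p)\le\lambda^d\psi_B(p)$ for
$\lambda\ge1$. For a function $F\ge0$ on $[1,\infty)$ let
$$
\nu(F)=\inf\Bigl\{\Bigl(\sum_sb_s\Bigr)^{1/2}:\
F(p)^2\le\sum_sb_s\psi_{B_s}(p)\ \text{ for all }p\ge1\Bigr\},
$$
where the infimum is over all sequences of boxes $B_s$ and numbers $b_s\ge0$. The
central object of the paper is the space
$$
\HA=\{x:\ \|x\|_{\HA}=\nu(\tilde x)<\infty\}.
$$
The functional $\nu$ is monotone and homogeneous. It is countably subadditive,
since $(\sum F_n)^2\le(\sum\beta_n)\sum F_n^2/\beta_n$ for $\beta_n>0$. Also
$\|x\|_1\le\|x\|_{\HA}$. Hence $\HA$ is an s.s.

Two further properties are immediate. A function
\begin{equation}\label{g}
g(t)=\Bigl(\sum_sb_s\psi_{B_s}(\ln(e/t))\Bigr)^{1/2}
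\end{equation}
satisfies $g(ut)\le\ln^{d/2}(e/u)\,g(t)$ for $0<u\le1$, whence $g^{**}\le Cg$. So
replacing $x^{**}$ by $x^*$ changes the norm of $\HA$ by at most a constant
factor. Next, if $x^*\le g$ and $M^2$ bounds a partial sum in \eqref{g}, then
$((|x|-M)_+)^*$ is bounded by the square root of the remainder. So $L_\infty$ is
dense in $\HA$.

Finally, choose at random $\min(n,|B^l|)$ elements in each side of a box $B$. The
resulting sub-box contains on average $\psi_B(n)$ points of $\A$. Thus there is a
sub-box $B'$ with
\begin{equation}\label{sub}
\text{all sides of size at most }n\quad\text{and}\quad
\psi_{B'}\ge\psi_B\ \text{ on }[1,n].
\end{equation}
In particular, $\max_B\psi_B(n)=\Psi(n)$. By $Q_k$ we denote a product of $d$ sets
of size $2^k$ that contains $\Psi(2^k)$ points of $\A$; for this box
$\psi_{Q_k}(p)=\Psi(2^k)\min(1,2^{-k}p)^d$.

\section{Equivalence of the chaos to the canonical basis of $\ell_2$}

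\begin{theorem}\label{T1}
The system $\{r_\ii\}_{\ii\in\A}$ is equivalent in an s.s.\ $X$ to the canonical
basis of $\ell_2$ if and only if $X\supset\HA$.
\end{theorem}

\noindent{\it Proof.} We first recall how the moments of a polynomial determine
its rearrangement. Bonami's hypercontractive inequality \cite{Bo}, together with
H\"older's inequality, gives
\begin{equation}\label{hyper}
\|f\|_{2p}\le C\|f\|_p\qquad(p\ge1).
\end{equation}
It follows that
\begin{equation}\label{rearr}
e^{-1}\tilde f(p)\le\|f\|_p\le C\bigl(f^*(e^{1-p})+\|f\|_1\bigr)
\le2C\tilde f(p)\qquad(p\ge1).
\end{equation}
Indeed, the first inequality is H\"older's. The Paley--Zygmund inequality for
$|f|^q$ and \eqref{hyper} give $f^*(e^{-C_1q})\ge\|f\|_q/2$ for $q\ge1$. If
$p\ge C_1+1$, take $q=(p-1)/C_1$ and apply \eqref{hyper}; otherwise
$\|f\|_p\le C\|f\|_1$.

By \eqref{hyper}, $\|f\|_X\ge c\|f\|_1\ge c\|a\|_2$ in every s.s., so only the
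upper estimate is at issue. For the sufficiency we need two lemmas.

Let $K_p$ be the set of finitely supported real families $x$ with
$\|x\|_\infty\le1$ and $\|x\|_2^2\le p$. For a partition $\J=\{I_1,\dots,I_j\}$ of
$[d]$ put
$$
\|a\|_{\J,p}=\sup\Bigl\{\Bigl|\sum_\ii a_\ii\,x^1_{\ii_{I_1}}\cdots
x^j_{\ii_{I_j}}\Bigr|:\ x^1,\dots,x^j\in K_p\Bigr\}.
$$
The first lemma is a weak form of the Rademacher case of Meller's theorem
\cite{M}, which completes the work of Lata\l a \cite{L} and Adamczak and Lata\l a
\cite{AdL}. For completeness we include his argument, based on the entropy method
of Aden-Ali \cite{AA}, with biased signs in place of Gaussian shifts.

\begin{lemma}\label{meller}
For every polynomial \eqref{poly} and $p\ge1$,
$\ \|f\|_p\le C\max_\J\|a\|_{\J,p}$.
\end{lemma}

\begin{proof}
Let $\hat f=\sum a_\ii\varepsilon^1_{i_1}\cdots\varepsilon^d_{i_d}$, where the
$\varepsilon^l_v$ are independent random signs. Split $\N$ at random into classes
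$N_1,\dots,N_d$. Then $d^{-d}f$ is the average of the sums \eqref{poly} restricted
to $N_1\times\dots\times N_d$, and each of these is distributed as a conditional
expectation of $\hat f$. Hence $\|f\|_p\le d^d\|\hat f\|_p$.

We estimate $\hat f$, for an arbitrary finite array $a\ne0$, by induction on $d$.
The case $d=0$ is trivial. Put $M=2^d\max_\J\|a\|_{\J,p}$ and condition on
$\eta=\varepsilon^d$. By the induction hypothesis and the symmetry of $\eta$, it
is enough to show that $\|Z_+\|_p\le CM$ for each partition $\mathcal I$ of
$[d-1]$, where
$$
Z(\eta)=\sup_{x^I\in K_p}\sum_v\eta_vc_v(x),\qquad
c_v(x)=\sum_{\ii:\,i_d=v}a_\ii\prod_{I\in\mathcal I}x^I_{\ii_I}.
$$
Only finitely many coordinates of $x$ are involved. Fix $x$, and let $\E_x$ refer
to a vector $\xi$ of independent signs with mean $x$. Then
$\E_xc_v(\xi)=c_v(x)$. Expanding in the centred variables $\xi-x$, we get
$$
\sigma_v:=(\E_xc_v(\xi)^2)^{1/2}\le\sum_{\mathcal S\subset\mathcal I}\sigma_{v,\mathcal S},
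$$
where $\sigma_{v,\mathcal S}$ is the $\ell_2$-norm of the array obtained by
contracting $(a_\ii)_{i_d=v}$ with the vectors $x^I$, $I\in\mathcal S$. Let
$y\in K_p$. Normalize the $v$th of these arrays and multiply it by $y_v$. Together
they form an element of $K_p$ on the block $[d]\setminus\bigcup\mathcal S$, which
shows that $\sum_vy_v\sigma_{v,\mathcal S}\le2^{-d}M$. Thus
$\sum_vy_v\sigma_v\le M$ for all $y\in K_p$.

Put $\lambda=p/M$ and $y_v=\min(1,\lambda\sigma_v)$. Then $y\in K_p$, since
otherwise the vector $\sqrt p\,y/\|y\|_2\in K_p$ would give
$M\ge\sqrt p\,\|y\|_2/\lambda>M$. As $\ln\cosh u\le\min(|u|,u^2)$, we obtain
$$
\sum_v\E_x\ln\cosh\lambda c_v(\xi)\le\lambda\sum_vy_v\sigma_v\le p.
$$
Let $\Phi=\sum_v\bigl(\lambda\eta_vc_v(\xi)-\ln\cosh\lambda c_v(\xi)\bigr)$ and
$W(\eta)=\E_0e^\Phi$, so that $\E_\eta W=1$. The relative entropy of the law of
$\xi$ with respect to the uniform law is at most $\sum_I\|x^I\|_2^2\le dp$.
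Jensen's inequality therefore gives $\E_x\Phi\le dp+\ln W$. Hence
$\lambda Z\le(d+1)p+\ln W$. Since $\mathsf P(\ln W>u)\le e^{-u}$, we conclude that
$\|Z_+\|_p\le(d+2)M$.
\end{proof}

\begin{lemma}\label{boxes}
Let $a$ be finitely supported on $\A$ and let $\J$ be a partition of $[d]$. There
are finitely many boxes $B_\tau$ and numbers $b_\tau\ge0$ such that
$$
\sum_\tau b_\tau\le C\|a\|_2^2,\qquad
\|a\|_{\J,p}^2\le C\sum_\tau b_\tau\psi_{B_\tau}(p)\quad\text{for all }p\ge1.
$$
\end{lemma}

\begin{proof}
We may assume that $a\ge0$, $a\ne0$, and replace $\A$ by the support of $a$, which
only decreases the functions $\psi_B$. All boxes below belong to the partition
$\J$, which has $j$ blocks. Fix an integer $L=L(d)$ with
\begin{equation}\label{L}
L^{1/4}\ge2d,\qquad\sum_{h\ge2}(2h+1)^dL^{1-h}\le1.
\end{equation}
Since $\|a\|_{\J,Lp}\le L^{d/2}\|a\|_{\J,p}$, it suffices to consider $p=L^k$,
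$k=0,1,\dots$ For $\mm\in\mathbb Z_+^j$ put
$$
A(\mm)=\max\Bigl\{\sum_{\ii\in B}a_\ii:\ |B^l|\le L^{m_l},\ l=1,\dots,j\Bigr\}>0,
$$
and let $B(\mm)$ be a box at which the maximum is attained. Inequalities between
vectors are coordinatewise, $k$ also stands for $(k,\dots,k)$,
$|\mm|=\sum_lm_l$, and $\mathbf e_l$ are the unit vectors.

\smallskip
{\it Step 1.} Let $x\in K_p$, $x\ge0$, and rank its entries in decreasing order.
The first $L^k$ entries are at most $\xi_k=1$. For $m>k$, the entries with ranks
in $(L^{m-1},L^m]$ are at most the entry $\xi_m$ of rank $L^{m-1}$. We have
$\sum_{m>k}L^{m-1}\xi_m^2\le2\|x\|_2^2$, so
$\sum_{m\ge k}L^{m-k}\xi_m^2\le1+2L$. Splitting each of $x^1,\dots,x^j$ in this
way, we bound the sum in the definition of $\|a\|_{\J,p}$ by
$\sum_{\mm\ge k}\xi^1_{m_1}\cdots\xi^j_{m_j}A(\mm)$. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{step1}
\|a\|_{\J,L^k}^2\le C\sum_{\mm\ge k}L^{-|\mm-k|}A(\mm)^2.
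\end{equation}

{\it Step 2.} Call a pair $(k,\nn)$ with $\nn\ge k$ {\it principal} if
\begin{equation}\label{princ}
A(\nn-\mathbf e_l)\le L^{-1/4}A(\nn)\quad\text{whenever }n_l>k.
\end{equation}
Given $\mm\ge k$, let $\nn$ maximize $L^{-|\nn|/4}A(\nn)$ over $k\le\nn\le\mm$.
Then $(k,\nn)$ is principal and $A(\mm)^2\le L^{|\mm-\nn|/2}A(\nn)^2$. Since
$\sum_{\mm\ge\nn}L^{-|\mm-\nn|/2}\le2^d$, inequality \eqref{step1} yields
\begin{equation}\label{step2}
\|a\|_{\J,L^k}^2\le C\sum_{\nn:\ (k,\nn)\text{ principal}}L^{-|\nn-k|}A(\nn)^2.
\end{equation}

{\it Step 3.} The {\it type} of a principal pair $(k,\nn)$ is the triple
$\tau=(G,\uu,w)$, where
$$
G=\{l:\ n_l>k\},\qquad\uu=(n_l)_{l\in G},\qquad
w=\lfloor\log_2|\A\cap B(\nn)|\rfloor.
$$
By \eqref{princ}, $L^{u_l-1}<|\A|$ for $l\in G$, so there are finitely many types.
Among the pairs of type $\tau$ choose one, $(k^-,\nn^-)$, with the least $k$, and
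one, $(k^+,\nn^+)$, with the largest $A(\nn)$. Put
$$
B_\tau=B(\nn^-),\qquad D_\tau=B(\nn^+),\qquad b_\tau=2^{-w}A(\nn^+)^2.
$$
If $(k,\nn)$ has type $\tau$, then $\nn^-\le\nn$, and therefore
$\psi_{B_\tau}(L^k)\ge2^wL^{-|\nn-k|}$. Thus
$L^{-|\nn-k|}A(\nn)^2\le b_\tau\psi_{B_\tau}(L^k)$. For a fixed $k$, different
$\nn$ have different types. Hence \eqref{step2} gives the second inequality of the
lemma.

\smallskip
{\it Step 4.} It remains to estimate $\sum b_\tau$ over the types with a fixed $G$.
We do this by making the boxes $D_\tau$ almost orthogonal. For two such types let
$\Delta(\tau,\tau')=\max(\|\uu-\uu'\|_\infty,|w-w'|)$. For each $l\in G$ remove
from the side $D^l_\tau$ all the sides $D^l_{\tau'}$ with
$$
u_l-u_l'=\Delta(\tau,\tau')\ge2,
$$
and denote by $D_\tau^\circ$ what remains of $D_\tau$. By \eqref{L}, the number of
elements removed from $D^l_\tau$ is at most
$\sum_{h\ge2}(2h+1)^dL^{u_l-h}\le L^{u_l-1}$. So, by \eqref{princ} and \eqref{L},
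$$
\sum_{\ii\in D_\tau^\circ}a_\ii\ge A(\nn^+)-\sum_{l\in G}A(\nn^+-\mathbf e_l)
\ge\tfrac12A(\nn^+).
$$
Thus the vectors $v_\tau=2^{-w/2}\chi_{\A\cap D_\tau^\circ}\in\ell_2(\A)$ satisfy
$b_\tau\le4(a,v_\tau)^2$.

If $\|\uu-\uu'\|_\infty\ge\max(2,|w-w'|)$, then $D_\tau^\circ$ and
$D_{\tau'}^\circ$ are disjoint by construction. In all cases
$(v_\tau,v_{\tau'})\le2^{1-|w-w'|/2}$, because $|\A\cap D_\tau|<2^{w+1}$. The row
sums of the Gram matrix of $\{v_\tau\}$, and hence its norm, are therefore at most
$$
\sum_{h\in\mathbb Z}(2|h|+3)^d\,2^{1-|h|/2}<\infty.
$$
Consequently $\sum_\tau(a,v_\tau)^2\le C\|a\|_2^2$.
\end{proof}

By Lemmas \ref{meller} and \ref{boxes}, for every polynomial there are boxes $B_s$
and numbers $b_s\ge0$ with
\begin{equation}\label{major}
\|f\|_p^2\le\sum_sb_s\psi_{B_s}(p)\quad(p\ge1),\qquad\sum_sb_s\le C\|a\|_2^2.
\end{equation}
In view of \eqref{rearr}, this gives
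\begin{equation}\label{upper}
\|f\|_{\HA}\le C\|a\|_2,
\end{equation}
and the condition $X\supset\HA$ is sufficient.

For the necessity we must realize an arbitrary majorant by a single polynomial.
The first step is to replace the sum by a maximum.

\begin{lemma}\label{summax}
For finitely many boxes $B_s$ and numbers $b_s\ge0$ there are $c_s\ge0$ such that
$\sum_sc_s\le C\sum_sb_s$ and
$$
\sum_sb_s\psi_{B_s}(p)\le\max_sc_s\psi_{B_s}(p)\quad\text{for all }p\ge1.
$$
\end{lemma}

\begin{proof}
For each $s$, the half-line $[1,\infty)$ splits into at most $d+1$ intervals, on
which $b_s\psi_{B_s}(p)$ has the form $hp^\beta$ with distinct
$\beta\in\{0,\dots,d\}$. Collect the pieces with the same $\beta$ and divide by
$p^\beta$. It is then enough to prove the following: if
$F=\sum_sh_s\chi_{J_s}$, where the $J_s$ are intervals and $h_s>0$, there are
$\theta_s\ge0$ with
$$
F\le\max_s\theta_sh_s\chi_{J_s},\qquad\sum_s\theta_sb_s\le12\sum_sb_s.
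$$
Indeed, one then takes $c_s=(d+1)b_s\max_\beta\theta_{s,\beta}$.

We may regard $F$ as a function on a finite ordered set. For $n\in\mathbb Z$ let
$$
U_n=\{2^{n-1}<F\le2^n\},\qquad S_n=\{s:\ 2^{n-3}<\min_{J_s}F\le2^n\}.
$$
Let $p\in U_n$. An interval $J_s\ni p$ with $s\notin S_n$ contains the nearest
point to the left or to the right of $p$ at which $F\le2^{n-3}$. So the numbers
$h_s$ of these intervals add up to at most $2^{n-2}$, and
$$
\sum_{s\in S_n}2^{2-n}h_s\chi_{J_s}\ge1\quad\text{on }U_n.
$$
The incidence matrix of points and intervals is totally unimodular
\cite[\S19.3]{S}, so this fractional cover can be replaced by an ordinary cover of
no greater cost. We assign the cost $b_s/h_s$ to $J_s$ and obtain
$T_n\subset S_n$ such that the intervals $J_s$, $s\in T_n$, cover $U_n$ and
$$
\sum_{s\in T_n}b_s/h_s\le2^{2-n}\sum_{s\in S_n}b_s.
$$
Let $\theta_s$ be the largest of the numbers $2^n/h_s$ with $s\in T_n$, or $0$ if
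there is none. Each $s$ belongs to three sets $S_n$, and both required
inequalities follow.
\end{proof}

The next lemma is the usual estimate by a Riesz product.

\begin{lemma}\label{riesz}
Let $P$ be a multilinear polynomial, $\varepsilon$ a vector of independent random
signs, $p\ge2$ and $\kappa\ge1$. Then $|P(x)|\le e^\kappa\|P(\varepsilon)\|_p$ for
all $x\in K_{\kappa p}$.
\end{lemma}

\begin{proof}
We have $P(x)=\E[P(\varepsilon)R]$ with $R=\prod_u(1+x_u\varepsilon_u)$. Here
$\|R\|_1=1$ and $\|R\|_2\le e^{\kappa p/2}$, so
$\|R\|_{p/(p-1)}\le\|R\|_2^{2/p}\le e^\kappa$.
\end{proof}

\begin{lemma}\label{lower}
For finitely many boxes $B_s$ and numbers $c_s\ge0$ there is a polynomial
\eqref{poly}, with $a$ supported on $\bigcup_sB_s$, such that
$$
\|a\|_2^2\le\sum_sc_s,\qquad\max_sc_s\psi_{B_s}(p)\le C\|f\|_p^2\quad(p\ge1).
$$
\end{lemma}

\begin{proof}
We may assume that $N_s=|\A\cap B_s|>0$. For $\ii\in\A$ put
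$a_\ii=\max_s(c_s/N_s)^{1/2}\chi_{B_s}(\ii)$; the first inequality is clear. By
\eqref{hyper} it suffices to prove the second for even $p$. Then $\int f^p$ is the
sum of the nonnegative products $a_{\ii^1}\cdots a_{\ii^p}$ over those
$p$-tuples in which every integer occurs an even number of times. Fix $s$. Keep
only the tuples from $\A\cap B_s$ in which, for each $l$, every element of $B_s^l$
occurs an even number of times among $\ii^1_{I_l},\dots,\ii^p_{I_l}$. This gives
$$
\|f\|_p\ge\Bigl(\frac{c_s}{N_s}\Bigr)^{1/2}
\Bigl\|\sum_{\ii\in\A\cap B_s}\prod_l\varepsilon^l_{\ii_{I_l}}\Bigr\|_p,
$$
where $\varepsilon^l_u$ $(u\in B_s^l)$ are independent signs. Apply Lemma
\ref{riesz} with $x^l_u=\min(1,p/|B_s^l|)^{1/2}$ and $\kappa=d$. We obtain
$\|f\|_p\ge e^{-d}(c_s\psi_{B_s}(p))^{1/2}$.
\end{proof}

We can now finish the proof of Theorem \ref{T1}. Suppose that
$\|f\|_X\le C\|a\|_2$ for all polynomials, and let $g$ be a function \eqref{g}
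with finitely many terms. Lemmas \ref{summax} and \ref{lower} and inequality
\eqref{rearr} provide a polynomial with $\|a\|_2^2\le C\sum b_s$ and
$g\le C(f^*+\|f\|_1)$. Hence
$$
\|g\|_X\le C\Bigl(\sum_sb_s\Bigr)^{1/2}.
$$
If the series in \eqref{g} is infinite and $\sum b_s<\infty$, split it into finite
blocks in such a way that the square roots of the block sums of the $b_s$ are
summable. Then $g\le\sum_ng_n$ with $\sum_n\|g_n\|_X<\infty$, so $g\in X$. Every
$x\in\HA$ satisfies $x^*\le g$ for some such $g$, and thus $\HA\subset X$.
\qed

\begin{remark}
If $\Psi(n)\ge cn^d$, then $\psi_{Q_k}(p)\ge c\min(p,2^k)^d$, while always
$\psi_B(p)\le p^d$. So the norms of $\HA$ and $\Exp L^{2/d}$ are equivalent on
$L_\infty$, and $\HA=G_{2/d}$. We recover the criteria of \cite{RS},
\cite[Theorems 1 and 2]{A1} and \cite{AL1}.
\end{remark}

From \eqref{major}, Lemma \ref{lower} and the equality $\max_B\psi_B(n)=\Psi(n)$
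we obtain a form of Blei's theorem that requires no regularity of $\Psi$.

\begin{corollary}\label{C1}
For every $\A$ and $n\in\N$,
$\ \sup\{\|f\|_n:\ \|a\|_2\le1\}\asymp\Psi(n)^{1/2}$, with constants depending
only on $d$.
\end{corollary}

Next we compute $\HA$ for sets of fractional dimension. Let $Z_\alpha$
$(\alpha\ge1)$ be the Lorentz--Zygmund space of all $x$ for which
$$
\|x\|_{Z_\alpha}^2=\int_0^1\frac{x^*(t)^2}{\ln^{\alpha+1}(e/t)}\,\frac{dt}t
=\int_1^\infty x^*(e^{1-p})^2\,\frac{dp}{p^{\alpha+1}}<\infty.
$$
It is an s.s.\ after an equivalent renorming. Such spaces are familiar from the
Brezis--Wainger refinement of the limiting Sobolev embedding \cite{BW}. By the
monotonicity of $x^*$ we have $Z_\alpha\subset G_{2/\alpha}$. The function
$\ln^{\alpha/2}(e/t)\,\bigl(\ln(e\ln(e/t))\bigr)^{-1/2}$ shows that the inclusion
is strict.

\begin{theorem}\label{T2}
Let $\A$ have exact dimension $\alpha$, where $\alpha$ is not an integer. Then
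$\HA=Z_\alpha$. Thus the system $\{r_\ii\}_{\ii\in\A}$ is equivalent in an s.s.\
$X$ to the canonical basis of $\ell_2$ if and only if $X\supset Z_\alpha$.
Moreover, with constants independent of $f$,
\begin{equation}\label{int}
\int_1^\infty\|f\|_p^2\,\frac{dp}{p^{\alpha+1}}\asymp\|a\|_2^2.
\end{equation}
\end{theorem}

\begin{proof}
There is a $K$ such that $\psi_B(p)\le\Psi(\lceil p\rceil)\le Kp^\alpha$ for all
$B$ and $p$. If $B$ meets $\A$, the function $u\mapsto\ln\psi_B(e^u)-\alpha u$ on
$[0,\infty)$ is concave and piecewise linear, and its slopes lie in
$\mathbb Z-\alpha$. Their moduli are at least
$\delta=\operatorname{dist}(\alpha,\mathbb Z)>0$, and the last slope is $-\alpha$.
So the function does not exceed $\ln K-\delta|u-u_0|$, where $u_0$ is its maximum
point. Hence
$$
\int_1^\infty\psi_B(p)\,\frac{dp}{p^{\alpha+1}}\le\frac{2K}\delta
\quad\text{for every box }B.
$$
This gives $\HA\subset Z_\alpha$ and, by \eqref{major}, the upper estimate in
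\eqref{int}. The lower one follows from \eqref{hyper}.

Conversely, let $x\in Z_\alpha$. The function $F(p)=x^*(e^{1-p})$ is increasing,
so the numbers $b_k=F(2^{k+1})^2/\Psi(2^k)$ $(k\ge0)$ are summable. For
$2^k\le p<2^{k+1}$ we have $F(p)^2\le b_k\psi_{Q_k}(p)$. Therefore $x\in\HA$.
\end{proof}

\begin{remark}
For an integer exact dimension $\alpha$ the same arguments give
$Z_\alpha\subset\HA\subset G_{2/\alpha}$, and here $\Psi$ does not determine
$\HA$. The full chaos of order $3$ has $\HA=G_{2/3}$. On the other hand, number the
edges of an infinite complete tripartite graph, and let $\A_1$ be the set of
triples of edges that form triangles. By the Loomis--Whitney inequality, $\A_1$ has
exact dimension $3/2$ (this is Blei's fractional Cartesian product \cite{B}). Let
$\A_2$ be a copy of $\A_1$ on a disjoint set of integers. Then
$\A=\A_1\times\A_2$ has exact dimension $3$. Write
$f=\sum_{\ii\in\A_1}r_\ii f_\ii$. Corollary \ref{C1} and Minkowski's inequality
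give $\|f\|_p^2\le Cp^{3/2}\sum_\ii\|f_\ii\|_p^2$ for $p\ge2$. Applying
\eqref{int} to each $f_\ii$, we get $\|f\|_{Z_3}\le C\|a\|_2$, so $\HA=Z_3$ by
Theorem \ref{T1}.
\end{remark}

\section{Complementability of the chaos}

Let $\mathcal R(X)$ denote the closed linear span of $\{r_\ii\}_{\ii\in\A}$ in
$X$. The next theorem and its proof remain valid if $\mathcal R(X)$ is understood
as the space of all $x\in X$ whose Walsh--Fourier expansion contains only these
functions.

\begin{theorem}\label{T3}
Let $X$ be an arbitrary s.s. The subspace $\mathcal R(X)$ is complemented in $X$
if and only if $\HA\subset X\subset\HA'$.
\end{theorem}

\begin{proof}
Suppose that $\HA\subset X\subset\HA'$. By \eqref{upper},
$|\langle x,f\rangle|\le C\|x\|_X\|a\|_2$ for $x\in X$ and every polynomial $f$.
So the sequence $(\langle x,r_\ii\rangle)_{\ii\in\A}$ has $\ell_2$-norm at most
$C\|x\|_X$. By Theorem \ref{T1}, the formula
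$Px=\sum_{\ii\in\A}\langle x,r_\ii\rangle r_\ii$ defines a bounded projection of
$X$ onto $\mathcal R(X)$.

For the converse we average, as in \cite{RS2,LT,A1}. We do so over finite groups,
and then no continuity assumption on the norm is needed. Let $Q$ be a bounded
projection onto $\mathcal R(X)$. Let $V_n$ be the space of functions of
$r_1,\dots,r_n$, let $E_n$ be the conditional expectation onto $V_n$, and put
$R_n=\mathcal R(X)\cap V_n$. Conditional expectations are contractions in $X''$
\cite[2.a.4]{LT}, so
$$
\|E_nx\|_X\le C\|E_nx\|_{X''}\le C\|x\|_X.
$$
Thus $E_nQ$ projects $V_n$ onto $R_n$ with a norm bounded independently of $n$.
The changes of sign $r_k\mapsto\pm r_k$ $(k\le n)$ are isometries of
$(V_n,\|\cdot\|_X)$ that preserve $R_n$. Averaging the conjugates of $E_nQ|_{V_n}$
by these isometries, we obtain a projection onto $R_n$ that is diagonal in the
Walsh basis, that is, the orthogonal projection. Composing it with $E_n$, we see
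that the orthogonal projections $P_n$ onto $R_n$ are uniformly bounded in $X$.
Being self-adjoint, they are uniformly bounded in $X'$ as well.

Let $Y$ be $X$ or $X'$, and let $y\in Y$, $f\in R_n$. By \eqref{hyper},
$$
|\langle f,y\rangle|\le\|a\|_2\|P_ny\|_2\le C\|a\|_2\|P_ny\|_1\le C\|a\|_2\|y\|_Y.
$$
Hence $\|f\|_{X'}\le C\|a\|_2$ and $\|f\|_X\le C\|f\|_{X''}\le C\|a\|_2$. Theorem
\ref{T1} gives $\HA\subset X$ and $\HA\subset X'$. The latter inclusion implies
$X\subset X''\subset\HA'$.
\end{proof}

\section{Unconditionality of the chaos in spaces close to $L_\infty$}

For a polynomial \eqref{poly} and signs $\theta=(\theta_\ii)$ put
$f_\theta=\sum\theta_\ii a_\ii r_\ii$. The system is {\it unconditional} in $X$ if
$\|f_\theta\|_X\le C\|f\|_X$ for all $f$ and $\theta$. It is a {\it RUD system} if
the weaker inequality $\|f\|_X\le C\,\E_\theta\|f_\theta\|_X$ holds, the average
being taken over all choices of signs.

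\begin{theorem}\label{T4}
The following conditions on $\A$ are equivalent:

{\rm(a)} in every s.s.\ in which $\{r_\ii\}_{\ii\in\A}$ is a RUD system, it is
equivalent to the canonical basis of $\ell_2$;

{\rm(b)} in every s.s.\ in which $\{r_\ii\}_{\ii\in\A}$ is unconditional, it is
equivalent to the canonical basis of $\ell_2$;

{\rm(c)} $\Exp L^2\subset\HA$, that is, $\nu(\sqrt p)<\infty$.
\end{theorem}

\noindent{\it Proof.} The implication (a)$\Rightarrow$(b) is obvious. To prove
(c)$\Rightarrow$(a) we compare polynomials with positive and with random signs, as
in \cite{A1,AL2}. Put
$$
\gamma(n)=\bigl\|\min(\ln(e/t),n)^{1/2}\bigr\|_X.
$$

\begin{lemma}\label{random}
If a polynomial $f$ involves at most $n$ Rademacher functions, then
$\E_\theta\|f_\theta\|_X\le C\gamma(n)\|a\|_2$.
\end{lemma}

\begin{proof}
Let $\|a\|_2=1$ and $Y(\theta)=\sup_{k\ge1}2^{-k/2}\|f_\theta\|_{2^k}$. By
Khinchin's inequality and Fubini's theorem,
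$\E_\theta\|f_\theta\|_p^p\le p^{p/2}$. Hence
$\mathsf P(Y>u)\le\sum_{k\ge1}u^{-2^k}\le2u^{-2}$ for $u\ge2$, and $\E Y\le C$.
The maximum of $|f_\theta|$ is attained on a set of measure at least $2^{-n}$, so
$\|f_\theta\|_\infty\le2\|f_\theta\|_n$. Together with \eqref{rearr} this gives
$f_\theta^*(t)\le CY\min(\ln(e/t),n)^{1/2}$.
\end{proof}

Assume (c), so that $p\le\sum_sb_s\psi_{B_s}(p)$ with $\sum b_s<\infty$, and let
the system be RUD in $X$. Fix $\varepsilon>0$ and discard finitely many terms so
that the remaining $b_s$ have sum at most $\varepsilon^2$. The discarded terms are
bounded, so there is a $k_0$ such that the remaining ones satisfy
$p<2\sum b_s\psi_{B_s}(p)$ for $p\ge2^{k_0}$.

Let $n=2^m$, $m>k_0$. At the points $2^{k_0},\dots,2^m$ finitely many terms
suffice. By Lemma \ref{summax} there are $c_s\ge0$ and indices $s(k)$ with
$$
\sum_sc_s\le C\varepsilon^2,\qquad
2^k\le c_{s(k)}\psi_{B_{s(k)}}(2^k)\quad(k_0\le k\le m).
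$$
Keep only the boxes $B_{s(k)}$, and let $k_s$ be the largest $k$ with $s(k)=s$. By
\eqref{sub} we may assume that the sides of $B_s$ have size at most $2^{k_s}$. The
numbers $k_s\le m$ are distinct, so all these boxes together involve at most $2dn$
integers. Lemma \ref{lower} now gives a polynomial in at most $2dn$ Rademacher
functions such that
$$
\|a\|_2\le C\varepsilon,\qquad\min(p,n)^{1/2}\le2^{k_0/2}+C\|f\|_p\quad(p\ge1).
$$
Using \eqref{rearr}, the RUD property, Lemma \ref{random} and the inequality
$\gamma(2dn)\le\sqrt{2d}\,\gamma(n)$, we get
$$
\gamma(n)\le2^{k_0/2}\|1\|_X+C\|f\|_X\le2^{k_0/2}\|1\|_X+C_2\varepsilon\gamma(n),
$$
where $C_2$ depends neither on $\varepsilon$ nor on $n$. Taking
$\varepsilon=1/(2C_2)$, we see that $\gamma$ is bounded. The RUD property and
Lemma \ref{random} then give $\|f\|_X\le C\|a\|_2$ for every polynomial. This
proves (a).

For the implication (b)$\Rightarrow$(c) we need a lower estimate that does not
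depend on the signs of the coefficients. It is of the same kind as the lower
bounds in \cite{AdL}. Let $\rho_v$ be the sum of $a_\ii^2$ over all $\ii$ that
have $v$ among their coordinates.

\begin{lemma}\label{rows}
Let $T$ consist of $q$ integers $v$ with the largest $\rho_v$. Then
$$
\|f\|_p\ge c\sqrt p\,\Bigl(\sum_{v\notin T}\rho_v\Bigr)^{1/2}\qquad(2\le p\le q).
$$
\end{lemma}

\begin{proof}
For $D\subset\N$ let $f_D=\sum_{v\in D}r_vg_v$ be the sum of the terms of $f$ that
have exactly one index in $D$. Replacing $r_v$ by $\lambda r_v$ for all $v\in D$,
where $|\lambda|\le1$, is a contraction in $L_p$. The result is a polynomial of
degree at most $d$ in $\lambda$ with linear coefficient $f_D$. Interpolation at
$d+1$ points gives $\|f_D\|_p\le C\|f\|_p$.

Let $y\in K_p$, $y\ge0$. Fix the variables outside $D$, apply Lemma \ref{riesz}
with $x_v=y_v\operatorname{sign}g_v$, and integrate. We get
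$\sum_{v\in D}y_v\|g_v\|_1\le C\|f\|_p$. If $\rho_v>0$, then by \eqref{hyper}
$\|g_v\|_1\ge c\|g_v\|_2\ge c\rho_v^{-1/2}\|g_v\|_2^2$. When $D$ contains each
integer independently with probability $1/2$, the mean of
$\chi_D(v)\|g_v\|_2^2$ is $2^{-d}\rho_v$. Hence
$$
\sum_vy_v\rho_v^{1/2}\le C\|f\|_p.
$$
Let $R^2=\sum_{v\notin T}\rho_v>0$. If $p\rho_v\le R^2$ for all $v\notin T$, take
$y_v=(p\rho_v)^{1/2}/R$ outside $T$ and $y_v=0$ on $T$. Otherwise $p\rho_v>R^2$
for all $v\in T$, and we take for $y$ the indicator of $\lfloor p\rfloor$ elements
of $T$. In both cases the left-hand side is at least $\sqrt p\,R/2$.
\end{proof}

Suppose now that (c) fails. Any $n$ points of $\A$ form a box with a single side,
for which $\psi_B(p)=\min(p,n)$. In particular,
$\nu(\sqrt p\,\chi_{[1,n)})\le1$. There is a $\delta>0$ such that for every $q$
one can find $q'>q$ with $\nu(\sqrt p\,\chi_{[q,q')})>\delta$; otherwise countable
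subadditivity would give $\nu(\sqrt p)<\infty$. Put $q_0'=1$ and choose intervals
$J_m=[q_m,q_m')$, $m\ge1$, with integer endpoints such that
$$
q_m\ge4^m(q_{m-1}')^d,\qquad\nu(\sqrt p\,\chi_{J_m})>\delta.
$$
Let $\|x\|_{(m)}=\nu(\tilde x\chi_{J_m})$. A box of $q_m$ points shows that
$\|x\|_{(m)}\le q_m^{-1/2}\|x\|_\infty$. Therefore the norm
$$
\|x\|_X=\|x\|_1+\sup_{m\ge1}2^m\|x\|_{(m)}
$$
is finite on $L_\infty$. It is countably subadditive and defines an s.s.\ $X$.

Lemma \ref{lower}, applied to a box of $q_m'$ points, and \eqref{rearr} give a
polynomial with $\|a\|_2\le1$ and $\tilde f(p)\ge c\sqrt p$ on $J_m$. For it
$\|f\|_X\ge c2^m\delta$. Thus the system is not equivalent in $X$ to the canonical
basis of $\ell_2$.

Let us show that it is unconditional in $X$. Fix $f$, $\theta$ and $m$, and let
$T$ consist of $q_{m-1}'$ integers with the largest $\rho_v$. Write $a=a'+a''$,
where $a'$ is the restriction of $a$ to $T^d$, and correspondingly $f=f'+f''$.
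Since $\|f_\theta'\|_\infty\le(q_{m-1}')^{d/2}\|a\|_2$, the choice of $q_m$ gives
$$
2^m\|f_\theta'\|_{(m)}\le\|a\|_2\le C\|f\|_1.
$$
By \eqref{upper}, $\|f_\theta''\|_{(m)}\le C\|a''\|_2$. If $m=1$, this is at most
$C\|f\|_1$. If $m\ge2$, then Lemma \ref{rows} and \eqref{rearr} give
$\tilde f(p)\ge c\sqrt p\,\|a''\|_2$ on $J_{m-1}$, whence
$$
2^m\|f_\theta''\|_{(m)}\le C\delta^{-1}2^{m-1}\|f\|_{(m-1)}\le C\delta^{-1}\|f\|_X.
$$
Finally, $\|f_\theta\|_1\le\|a\|_2\le C\|f\|_1$. So
$\|f_\theta\|_X\le C(1+\delta^{-1})\|f\|_X$, and (b) fails.
\qed

\begin{corollary}\label{C2}
Conditions {\rm(a)--(c)} hold if $\sum_n1/\Psi(n)<\infty$, and they fail if
$\liminf_n\Psi(n)/n<\infty$.
\end{corollary}

\begin{proof}
In the first case the numbers $b_k=2^{k+1}/\Psi(2^k)$ are summable, and
$p\le b_k\psi_{Q_k}(p)$ for $2^k\le p<2^{k+1}$. Conversely, (c) implies
$n\le M_\varepsilon+\varepsilon\Psi(n)$ for every $\varepsilon>0$, where
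$M_\varepsilon$ bounds a partial sum of the series $\sum b_s\psi_{B_s}$. Hence
$\Psi(n)/n\to\infty$.
\end{proof}

\begin{remark}
In particular, the lower bound $\Psi(n)\ge cn\ln^{1+\varepsilon}n$ is enough for
the RUD property, unconditionality and the inclusion $X\supset\HA$ to be
equivalent in every s.s.\ $X$. Thus the two-sided hypothesis
$\alpha+1/\beta>2$ of \cite[Theorem 2]{AL2} can be replaced by $\alpha>1$. For a
set of exact non-integer dimension $\alpha$, each of these properties is equivalent
to $X\supset Z_\alpha$. When (c) fails, we do not describe all the spaces in which
the chaos is unconditional.
\end{remark}

\end{document}
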